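\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\Ndb{\mathbb N}
\def\Rdb{\mathbb R}
\def\Edb{\mathbb E}

\begin{document}

\title[Maximal regularity on UMD spaces]{$L^p$-maximal regularity on UMD
spaces with a finite-dimensional decomposition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kalton and Lancien that a UMD
space with a finite-dimensional decomposition and the maximal regularity
property is an $\ell_2$-sum of finite-dimensional spaces.
\end{abstract}

\maketitle

\section{Introduction}

Background on maximal regularity can be found in \cite{DO} and \cite{KL1}.
Let $-B$ generate a bounded analytic semigroup on a complex Banach space
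$X$, and let $0<T<\infty$. The Cauchy problem
$$\left\{
\begin{array}{ll}
u'(t)+Bu(t)=f(t),& 0\le t<T,\\ u(0)=0&
\end{array}\right.$$
has the mild solution $u(t)=\int_0^te^{-(t-s)B}f(s)\,ds$. The operator $B$
has {\it maximal regularity} (MR) if $u'\in L^p([0,T);X)$ for every
$f\in L^p([0,T);X)$. This depends neither on $T$ nor on $p\in(1,\infty)$
(see \cite{DO}), and we shall take $p=2$ and $T=2\pi$.

\begin{Def}[\cite{KL1}] The space $X$ has the {\it maximal regularity
property} (MRP) if every such operator $B$ on $X$ has (MR).
\end{Def}

Hilbert spaces have (MRP) by a theorem of de Simon \cite{DE}. Kalton and
Lancien \cite{KL1} proved the converse for spaces with an unconditional
basis, and Fackler \cite{F} later gave a more explicit proof. In
\cite[Theorem 3.4]{KL2}, Kalton and Lancien showed that a (UMD) space with
(MRP) and a finite-dimensional decomposition is isomorphic to an
$\ell_2$-sum of finite-dimensional spaces. Their proof is the only one we
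know of. It first obtains $\ell_2$-estimates for Rademacher averages of
blocks, using transference to the circle, Pisier's theorem on Sidon sets
and three auxiliary decompositions. It then removes the random signs by
means of weakly null trees of martingale differences and a renorming.

In this note we prove the same theorem without these tools. The main point
is that (UMD) alone gives a blocking whose even and odd parts are
unconditional, because Burkholder's function is concave, hence weakly
upper semicontinuous, in the relevant directions. After that, (MRP) need
only be tested on one semigroup, made of $2\times2$ Jordan blocks, and on
explicit solutions of the Cauchy problem.

Several ingredients come from earlier work. From \cite{KL2} we keep the
interlacing of blocks with complemented Euclidean subspaces, the splitting
into even and odd parts, and the final duality argument. Semigroups built
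from Schauder multipliers go back to \cite{BC} and \cite{V}, and were
applied to (MRP) in \cite{KL1}. Lemma \ref{burk} is a variant of a
construction of Burkholder \cite{BU}. The closest result to Lemma
\ref{block} is the recent theorem of Huang and Zhu \cite{HZ} that
seminormalized weakly null sequences in a (UMD) space have unconditional
subsequences. No result of \cite{KL1}, \cite{KL2} or \cite{HZ} is used in
the proofs.

\section{Notation and background}

All spaces are complex and, to avoid trivialities, $X$ is
infinite-dimensional. We write $x^*\otimes y$ for the operator
$x\mapsto x^*(x)y$.

A {\it finite-dimensional decomposition} (FDD) of $X$ is a Schauder
decomposition $(E_n)_{n\ge1}$ into nonzero finite-dimensional subspaces.
Its partial sum projections are uniformly bounded, and the supremum of
their norms is the {\it decomposition constant}. A {\it blocking} of
$(E_n)$ is an (FDD) of the form $F_n=E_{m_{n-1}+1}+\cdots+E_{m_n}$, where
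$0=m_0<m_1<\cdots$. We call an (FDD) $(F_n)$ {\it alternately
unconditional} if there is a constant $L$ such that
\begin{equation}\label{alt}
\Big\|\sum_n\theta_nx_n\Big\|\le L\Big\|\sum_nx_n\Big\|
\qquad(|\theta_n|\le1)
\end{equation}
for every finitely nonzero sequence $x_n\in F_n$ which is supported on
indices of one parity.

The space $X$ is (UMD), with constant $K$, if
$$\Big\|\sum_k\theta_kd_k\Big\|_{L^2(X)}\le
K\Big\|\sum_kd_k\Big\|_{L^2(X)}\qquad(|\theta_k|\le1)$$
for all finite $X$-valued martingale difference sequences $(d_k)$. Such a
space is reflexive and has type $p$ for some $p>1$, and its dual is (UMD);
see \cite[Chapters 4 and 7]{HNVW}.

If $B$ has (MR), the closed graph theorem gives a constant $C$ with
\begin{equation}\label{mr}
\|u'\|_{L^2(X)}\le C\|f\|_{L^2(X)},
\end{equation}
where $[0,2\pi)$ carries the measure $dt/2\pi$. We also need the standard
fact that (MRP) passes from a reflexive space $X$ to $X^*$. Indeed, every
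bounded analytic semigroup on $X^*$ is the adjoint of one on $X$, with
generator $-B$ say. Let $v$ be the solution for $B^*$ with data
$g\in L^2(X^*)$, and let $u$ be the solution for $B$ with data
$f\in C_c^\infty((0,T);X)$. The solution with data $f'$ is $u'$, so by
Fubini's theorem
$$\int_0^T\langle f'(t),v(T-t)\rangle\,dt=
\int_0^T\langle u'(t),g(T-t)\rangle\,dt.$$
By (\ref{mr}), this shows that $v'\in L^2(X)^*=L^2(X^*)$.

Finally we quote, as does \cite{KL2}, a classical theorem of Figiel and
Tomczak-Jaegermann \cite{FT} and Pisier \cite{PI} (see also
\cite[p.~112]{MS}).

\begin{Thm}\label{eucl} If $X$ has type $p>1$, there is a constant $c$
with the following property. For every $n$, each subspace of $X$ of
sufficiently large dimension contains vectors $h_1,\dots,h_n$, with
biorthogonal functionals $h_1^*,\dots,h_n^*\in X^*$, such that for all
scalars $b_k$ and all $x\in X$,
\begin{equation}\label{hilb}
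\Big\|\sum_kb_kh_k\Big\|\le c\Big(\sum_k|b_k|^2\Big)^{1/2},\qquad
\Big(\sum_k|h_k^*(x)|^2\Big)^{1/2}\le c\|x\|.
\end{equation}
\end{Thm}

\section{The main results}

Our first statement contains all that we need from maximal regularity.

\begin{Prop}\label{upper} Let $X$ have type $p>1$ and (MRP), and let
$(F_n)$ be an alternately unconditional (FDD) of $X$. Then there is a
constant $A$ such that, for all finitely nonzero sequences $x_n\in F_n$,
\begin{equation}\label{up}
\Big\|\sum_nx_n\Big\|\le A\Big(\sum_n\|x_n\|^2\Big)^{1/2}.
\end{equation}
\end{Prop}

\begin{proof} Let $P_n$ be the projection onto $F_n$ and $M$ the
decomposition constant. Suppose that (\ref{up}) fails for every $A$. By
the triangle inequality, it then fails for sequences supported on one
parity and beyond any given index. So we can inductively partition $\Ndb$
into consecutive finite intervals $I_1<J_1<I_2<J_2<\cdots$ as follows.
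\begin{itemize}
\item There are unit vectors $e_k\in F_k$ and scalars $a_k$ $(k\in I_j)$,
with the $a_k$ supported on one parity, such that
\begin{equation}\label{bad}
\sum_{k\in I_j}|a_k|^2=1,\qquad \Big\|\sum_{k\in I_j}a_ke_k\Big\|>j.
\end{equation}
\item The interval $J_j$ is so long that the range of
$Q_j=\sum_{n\in J_j}P_n$ contains vectors $(h_k)_{k\in I_j}$ as in Theorem
\ref{eucl}.
\end{itemize}
Replacing $h_k^*$ by $h_k^*Q_j$ and $c$ by $2Mc$, we may assume that
$h_k^*=h_k^*Q_j$ for $k\in I_j$.

We now attach each $h_k$ to $F_k$. Put
\begin{align*}
R_k&=P_k+h_k^*\otimes h_k,\qquad N_k=h_k^*\otimes e_k &&(k\in I_j),\\
R_k&=Q_j-\sum_{l\in I_j}h_l^*\otimes h_l &&(k=\max J_j),
\end{align*}
and let all other $R_k$ and $N_k$ be zero. The $R_k$ are projections with
$R_kR_l=0$ for $k\ne l$. Their partial sums have norm at most $M+c^2$ by
(\ref{hilb}), and agree with those of $(P_k)$ at the end of each $J_j$.
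Moreover $N_k=R_kN_kR_k$, $N_k^2=0$ and $\|N_k\|\le c$. Hence
$$W(z)=\sum_{k=1}^\infty e^{-2^kz}(R_k+2^kzN_k)\qquad
(\operatorname{Re}z>0)$$
is analytic and satisfies $W(z+w)=W(z)W(w)$. Comparison with
$|z|\int_0^\infty e^{-s\operatorname{Re}z}\,ds$ gives
$$\sum_k|e^{-2^kz}-e^{-2^{k+1}z}|\le\frac{|z|}{\operatorname{Re}z},\qquad
\sum_k|2^kze^{-2^kz}|\le\frac{2|z|}{\operatorname{Re}z}.$$
Summing the $R_k$ terms by parts, we get
$\|W(z)\|\le(M+c^2+2c)|z|/\operatorname{Re}z$. Also $W(z)x\to x$ as
$z\to0$ for $x$ in the linear span of the $F_n$. Thus $W$ is a bounded
analytic semigroup, and its generator $-B$ satisfies
$$Be_k=2^ke_k,\qquad Bh_k=2^k(h_k-e_k)\qquad(k\in I_j).$$
Since $X$ has (MRP), $B$ satisfies (\ref{mr}) for some $C$.

Fix $j$ and, with all sums taken over $k\in I_j$, let
$$u(t)=\sum 2^{-k}a_k\big[(1-\cos2^kt)(h_k+e_k)+(\sin2^kt)h_k\big].$$
Then $u(0)=0$, and with $g(t)=\sum a_k(\sin2^kt)e_k$ we have
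\begin{align*}
u'(t)&=\sum a_k(\sin2^kt+\cos2^kt)h_k+g(t),\\
Bu(t)&=\sum a_k(1-\cos2^kt+\sin2^kt)h_k-g(t).
\end{align*}
So $u$ solves the Cauchy problem with $f(t)=\sum a_k(1+2\sin2^kt)h_k$. By
(\ref{hilb}), $\|f(t)\|\le3c$ and $\|u'(t)-g(t)\|\le2c$ for all $t$.
Therefore (\ref{mr}) gives $\|g\|_{L^2(X)}\le(3C+2)c$. Applying
(\ref{alt}) with $\theta_k=\sin2^kt$, we conclude that
\begin{align*}
\frac12\Big\|\sum a_ke_k\Big\|
&=\Big\|\int_0^{2\pi}\sum a_k(\sin2^kt)^2e_k\,\frac{dt}{2\pi}\Big\|\\
&\le L\int_0^{2\pi}\|g(t)\|\,\frac{dt}{2\pi}\le L(3C+2)c.
\end{align*}
For large $j$ this contradicts (\ref{bad}).
\end{proof}

We turn to the theorem of Kalton and Lancien.

\begin{Thm}\label{umd} Suppose that $X$ is (UMD), has (MRP), and has an
(FDD) $(E_n)$. Then $(E_n)$ has a blocking $(F_n)$ such that $X$ is
isomorphic to $(\sum_{n=1}^\infty\oplus F_n)_{\ell_2}$.
\end{Thm}

The blocking comes from two lemmas, in which (MRP) plays no role.

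\begin{Lem}\label{burk} If $X$ is (UMD) with constant $K$, there is a lower
semicontinuous function $U:X\times X\to\Rdb$, $1$-Lipschitz in the second
variable, such that
\begin{equation}\label{size}
\|y\|-\|x\|^2\le U(x,y)\le\|y\|+K\|x\|+K^2
\end{equation}
and such that $z\mapsto U(x+z,y+\theta z)$ is weakly upper semicontinuous
whenever $x,y\in X$ and $|\theta|\le1$.
\end{Lem}

\begin{proof} Call $(f,g)$ {\it admissible} if $f=\sum d_k$ and
$g=\sum\theta_kd_k$, where $(d_k)$ is a finite sequence of mean zero
martingale differences on a finite probability space and the $\theta_k$
are scalars with $|\theta_k|\le1$. Set
$$U(x,y)=\sup\big\{\Edb\|y+g\|-\Edb\|x+f\|^2:\ (f,g)
\text{ admissible}\big\}.$$
The pair $(0,0)$ gives the lower bound in (\ref{size}). If
$s=\|x+f\|_{L^2(X)}$, then $\Edb\|y+g\|\le\|y\|+K\|x\|+Ks$, and
$Ks-s^2\le K^2$ gives the upper bound. As a supremum of continuous
functions which are $1$-Lipschitz in $y$, the function $U$ is lower
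semicontinuous and $1$-Lipschitz in $y$.

Let $\lambda_1z_1+\lambda_2z_2=0$, where $\lambda_i>0$ and
$\lambda_1+\lambda_2=1$. Take two independent admissible pairs $(f_i,g_i)$
and, independently of them, complementary events $\Omega_i$ of probability
$\lambda_i$. Then
$$f=\sum_{i=1}^2\chi_{\Omega_i}(z_i+f_i),\qquad
g=\sum_{i=1}^2\chi_{\Omega_i}(\theta z_i+g_i)$$
form an admissible pair: list first the difference
$\sum_i\chi_{\Omega_i}z_i$, then the differences of $f_1$ multiplied by
$\chi_{\Omega_1}$, then those of $f_2$ multiplied by $\chi_{\Omega_2}$.
Taking suprema yields
$\sum_i\lambda_iU(x+z_i,y+\theta z_i)\le U(x,y)$. Since $x$ and $y$ are
arbitrary, $z\mapsto U(x+z,y+\theta z)$ is concave. It is locally bounded
by (\ref{size}), hence continuous. Its superlevel sets are therefore
closed and convex, and so weakly closed.
\end{proof}

\begin{Lem}\label{block} For each (FDD) $(E_n)$ of a (UMD) space $X$ there
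is a map $\varphi:\Ndb\to\Ndb$ such that every blocking $(F_n)$ with
$m_{n+1}\ge\varphi(m_n)$ for all $n\ge1$ is alternately unconditional.
\end{Lem}

\begin{proof} Let $S_m$ be the partial sum projections of $(E_n)$ and let
$M=\sup_m\|S_m\|$. We claim that for each $m$ there is an integer
$\varphi(m)$ such that
\begin{equation}\label{step}
U(x+z,y+\theta z)\le U(x,y)+2^{-m}
\end{equation}
whenever $x,y\in S_mX$, $S_{\varphi(m)}z=0$, $|\theta|\le1$, and $x,y,z$
have norm at most $2Mm$.

If not, there are counterexamples $(x_n,y_n,z_n,\theta_n)$ with
$S_nz_n=0$. Since $X$ is reflexive, $(z_n)$ is weakly null. Since $S_mX$
is finite-dimensional, we may pass to a subsequence along which
$x_n\to x$, $y_n\to y$ and $\theta_n\to\theta$. Then $w_n=x_n-x+z_n$ is
weakly null and $\|y_n+\theta_nz_n-(y+\theta w_n)\|\to0$. By Lemma
\ref{burk},
\begin{align*}
\limsup U(x_n+z_n,y_n+\theta_nz_n)&=\limsup U(x+w_n,y+\theta w_n)\\
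&\le U(x,y)\le\liminf U(x_n,y_n).
\end{align*}
This contradiction proves the claim.

Now let $(F_n)$ be as in the statement. Let $x_n\in F_n$ be finitely
nonzero and supported on the indices $n\equiv j\pmod2$, where
$j\in\{1,2\}$. Suppose that $\|\sum x_n\|\le1$ and $|\theta_n|\le1$, and
write $s_n=\sum_{k\le n}x_k$ and $t_n=\sum_{k\le n}\theta_kx_k$. Then
$\|s_n\|\le M$, $\|x_n\|\le2M$ and $\|t_n\|\le2Mn\le2Mm_n$. For
$n\equiv j$ we have $x_{n+1}=0$ and $S_{\varphi(m_n)}x_{n+2}=0$, so
(\ref{step}) gives
$$U(s_{n+2},t_{n+2})\le U(s_n,t_n)+2^{-m_n}.$$
Add these inequalities and use (\ref{size}) at both ends. Since
$\|t_j\|\le\|s_j\|\le M$, we obtain
$$\Big\|\sum\theta_nx_n\Big\|-1\le U(s_j,t_j)+1\le M+KM+K^2+1,$$
which proves (\ref{alt}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{umd}] Both $X$ and $X^*$ are (UMD),
have nontrivial type and have (MRP). By reflexivity, the ranges of the
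adjoints of the coordinate projections of $(E_n)$ form an (FDD) of $X^*$.
Choose $(m_n)$ increasing fast enough for Lemma \ref{block} to apply to
both decompositions. Let $(F_n)$ be the resulting blocking of $(E_n)$,
with projections $P_n$ and decomposition constant $M$. By Proposition
\ref{upper}, both $(F_n)$ and $(P_n^*X^*)$ satisfy (\ref{up}), with a
common constant $A$.

Given a finitely nonzero sequence $x_n\in F_n$, choose $x_n^*\in X^*$ with
$\|x_n^*\|=\|x_n\|$ and $x_n^*(x_n)=\|x_n\|^2$. Then
$$\sum\|x_n\|^2=\Big\langle\sum x_n,\sum P_n^*x_n^*\Big\rangle
\le2MA\Big(\sum\|x_n\|^2\Big)^{1/2}\Big\|\sum x_n\Big\|.$$
Together with (\ref{up}), this gives
$$\frac1{2MA}\Big(\sum\|x_n\|^2\Big)^{1/2}\le\Big\|\sum x_n\Big\|
\le A\Big(\sum\|x_n\|^2\Big)^{1/2},$$
and the theorem follows by density.
\end{proof}

{\it Remark.} In \cite[Theorem 3.3]{KL2}, an alternately unconditional
blocking is obtained from the hypothesis that $X$ embeds into a space with
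an unconditional (FDD). Lemma \ref{block} shows that (UMD) spaces need no
such hypothesis, which is why they require no separate renorming argument.
For the relation between unconditional skipped blockings and embeddings of
this kind, see Johnson and Zheng \cite{JZ}.

\begin{thebibliography}{99}

\bibitem{BC} J.-B. Baillon and Ph. Cl\'ement, Examples of unbounded
imaginary powers of operators, J. Funct. Anal. 100 (1991), 419--434.

\bibitem{BU} D. L. Burkholder, Martingales and Fourier analysis in Banach
spaces, in {\it Probability and Analysis (Varenna, 1985)}, Lecture Notes
in Math. 1206, Springer (1986), 61--108.

\bibitem{DE} L. de Simon, Un'applicazione della teoria degli integrali
singolari allo studio delle equazioni differenziali lineari astratte del
primo ordine, Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.

\bibitem{DO} G. Dore, $L^p$ regularity for abstract differential
equations, in {\it Functional Analysis and Related Topics}, Lecture Notes
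in Math. 1540, Springer (1993).

\bibitem{F} S. Fackler, The Kalton--Lancien theorem revisited: maximal
regularity does not extrapolate, J. Funct. Anal. 266 (2014), 121--138.

\bibitem{FT} T. Figiel and N. Tomczak-Jaegermann, Projections onto
Hilbertian subspaces of Banach spaces, Israel J. Math. 33 (1979),
155--171.

\bibitem{HZ} J. Huang and Y. Zhu, Martingale transforms and subsequence
estimates in noncommutative $L_p$-spaces, preprint (2026),
arXiv:2610.18008.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis,
{\it Analysis in Banach Spaces}, Vols. I and II, Springer (2016, 2017).

\bibitem{JZ} W. B. Johnson and B. Zheng, A characterization of subspaces
and quotients of reflexive Banach spaces with unconditional bases, Duke
Math. J. 141 (2008), 505--518.

\bibitem{KL1} N. J. Kalton and G. Lancien, A solution to the problem of
$L^p$-maximal regularity, Math. Z. 235 (2000), 559--568.

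\bibitem{KL2} N. J. Kalton and G. Lancien, $L^p$-maximal regularity on
Banach spaces with a Schauder basis, Arch. Math. 78 (2002), 397--408;
arXiv:math/0010156.

\bibitem{MS} V. D. Milman and G. Schechtman, {\it Asymptotic Theory of
Finite Dimensional Normed Spaces}, Lecture Notes in Math. 1200, Springer
(1986).

\bibitem{PI} G. Pisier, Holomorphic semigroups and the geometry of Banach
spaces, Ann. of Math. (2) 115 (1982), 375--392.

\bibitem{V} A. Venni, A counterexample concerning imaginary powers of
linear operators, in {\it Functional Analysis and Related Topics}, Lecture
Notes in Math. 1540, Springer (1993).

\end{thebibliography}

\end{document}
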